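\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}
\begin{center}
{\bf Absolute $\pi K$ phase shifts from the decay $D\to K\pi\ell\nu$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
The $I=1/2$ $\pi K$ phase shifts are accessible in $D_{\ell4}$ decays.
Existing methods measure the difference $\delta_0-\delta_1$, and they either
truncate the partial wave expansion or model the higher waves. We show that
the five-fold distribution fixes $\delta_0$ and $\delta_1$ separately, with
no truncation, no model for the form factors, and the lepton mass retained.
When rescattering in the waves $l\geq2$ is neglected, both phases are given
in closed form, and we bound the error due to this neglect. When it is kept,
a recursion at zero recoil gives an exact formula for $\delta_0-\delta_1$
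and determines every phase shift. The non-degeneracy conditions of both
constructions are conditions on measured quantities.
\end{abstract}

\newpage

\noindent{\bf 1.} Meson-meson phase shifts near threshold provide some of
the sharpest tests of chiral perturbation theory~\cite{GL}. For $\pi\pi$
scattering they are measured in $K_{\ell4}$ decay, where Watson's
theorem~\cite{Watson} equates the phase of each partial wave of the form
factors with a phase shift. In the variables of Cabibbo and
Maksymowicz~\cite{CM}, Pais and Treiman~\cite{PT} expressed
$\tan(\delta_0-\delta_1)$ as a ratio of two angular moments. This phase
difference has since been measured with more than a million
events~\cite{NA48}. The Pais--Treiman formula holds if only S and P waves
are present. Colangelo, Knecht and Stern~\cite{CKS} calculated its
correction by taking the higher waves from one-loop chiral perturbation
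theory and setting their phases to zero, and found it to be below 1\%. They
also remarked that a complete phase shift analysis should be possible in
principle, but gave no procedure or proof of uniqueness.

\bigskip

\noindent{\bf 2.} For $\pi K$ scattering, low energy phase shifts are needed
as input to, and as tests of, the dispersive analyses of
refs.~\cite{BDM,PR}. Ananthanarayan and Shivaraj~\cite{AS} proposed to obtain
the $I=1/2$ difference $\delta_0-\delta_1$ from $D_{\ell4}$ decay, by a fit of
S- and P-wave form factors to the full distribution of ref.~\cite{KKPS}. The
energy release in this decay is large, so the chiral calculation of the
higher waves does not carry over to it.

In this note we show that the higher waves need not be dropped or
calculated. They can be eliminated using the data, and in the process they
supply the origin from which the phases are counted. One obtains the
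individual phase shifts where ref.~\cite{AS} obtains one difference. The
main result is eq.~(\ref{main}). Its error is bounded in eq.~(\ref{bound}),
and eqs.~(\ref{rec})--(\ref{abs}) dispense with any approximation on the
phase shifts.

\bigskip

\noindent{\bf 3.} We first set out the formalism~\cite{PT,KKPS} for
\begin{equation}
D(p_1)\to K(p_2)+\pi(p_3)+\ell^+(k)+\nu(k').
\end{equation}
Let $P=p_2+p_3$, $Q=p_2-p_3$, $q=k+k'$, $s=P^2$, $\Delta=m_K^2-m_\pi^2$ and
$X=[(P\cdot q)^2-sq^2]^{1/2}$, and let $m_1$ be the $D$ mass. In the dimeson
frame the kaon has momentum $p$ and makes an angle $\theta^*$ with the
direction opposite to the $D$ momentum. We write $z=\cos\theta^*$. The
hadronic matrix element is
\begin{equation}
J_\mu=\frac1{m_1}\Big[fP_\mu+gQ_\mu+rq_\mu
+\frac{ih}{m_1^2}\,\epsilon_{\mu\nu\alpha\beta}\,q^\nu P^\alpha Q^\beta\Big].
\end{equation}
In the dilepton frame, take ${\bf e}_3$ along ${\bf P}$ and ${\bf e}_1$ along
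the transverse momentum of the kaon. The spatial part of $J$ is then
\begin{equation}\label{J}
m_1{\bf J}=\sin\theta^*\,(G\,{\bf e}_1+iH\,{\bf e}_2)+L\,{\bf e}_3,
\end{equation}
with
\begin{equation}\label{LGH}
\sqrt{q^2}\,L=X\Big(f+\frac{\Delta}{s}\,g\Big)
+\frac{2p\,P\cdot q}{\sqrt s}\,z\,g,\qquad
G=2pg,\qquad H=\frac{2pX}{m_1^2}\,h.
\end{equation}
The sign of $H$ depends on the convention for the $\epsilon$ tensor and
plays no role below.

We work in the elastic region, in the isospin limit and without photons. The
$c\to s$ current is isoscalar, so the dimeson has $I=1/2$, and Watson's
theorem states that
\begin{equation}\label{watson}
L=\sum_{l\geq0}L_lP_l(z),\qquad
(G,H)=\sum_{l\geq1}(G_l,H_l)P_l'(z),\qquad
L_l,G_l,H_l\in e^{i\delta_l}\,\mathbb R .
\end{equation}
The $\delta_l$ depend only on $s$, and all statements about them are modulo
$\pi$. As usual we take the form factors to be analytic in $z$ in a
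neighbourhood of $[-1,1]$. We also assume $G_1\neq0$, this being the wave
that contains the dominant $K^*(892)$ contribution. The $P_l'$ are orthogonal
with respect to the average
\[
\langle\phi\rangle=\frac34\int_{-1}^1dz\,(1-z^2)\,\phi(z),
\]
so that $G_1=\langle G\rangle$, while $L_0=\frac12\int_{-1}^1L\,dz$. Once the
expansion is made for $L$ rather than $f$, the unequal meson masses cause no
further complication.

Let $\hat{\bf n}$, with polar angles $(\theta,\chi)$, be the direction of the
charged lepton in the dilepton frame, and let $\eta=m_\ell^2/q^2<1$. Up to a
known function of $s$ and $q^2$, the five-fold width is (see
e.g.\ ref.~\cite{Cui})
\begin{equation}\label{rate}
I=|{\bf J}|^2-|\hat{\bf n}\cdot{\bf J}|^2
+i\,\hat{\bf n}\cdot({\bf J}\times{\bf J}^*)
+\eta\,|J^0+\hat{\bf n}\cdot{\bf J}|^2 .
\end{equation}
The reconstruction of amplitudes from angular coefficients is a familiar
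problem~\cite{Egede}. We need the following version:
{\it for any lepton mass, $I$ determines all the products}
\begin{equation}
\rho_{ab}(z)=a(z)\,b(z)^*,\qquad a,b\in\{L,G,H\}.
\end{equation}
To see this, write ${\bf J}={\bf u}+i{\bf v}$ with real ${\bf u},{\bf v}$, and
set
\[
R_{ij}=u_iu_j+v_iv_j,\qquad
{\bf d}={\bf u}\times{\bf v}+\eta\,({\bf u}\re J^0+{\bf v}\im J^0).
\]
Eq.~(\ref{rate}) becomes
$I=|{\bf J}|^2+\eta|J^0|^2+2\,\hat{\bf n}\cdot{\bf d}
-(1-\eta)\,\hat n_iR_{ij}\hat n_j$.
Its dipole part gives ${\bf d}$, and its quadrupole part gives $R$ up to a
multiple of the unit matrix. This multiple is fixed because the smallest
eigenvalue of $R$ is zero. If $R$ has rank two, its unit null vector
${\bf m}$ is orthogonal to ${\bf u}$ and ${\bf v}$, so
${\bf u}\times{\bf v}=({\bf m}\cdot{\bf d})\,{\bf m}$. If the rank is lower,
${\bf u}\times{\bf v}=0$. Hence
$J_iJ_j^*=R_{ij}-i\epsilon_{ijk}({\bf u}\times{\bf v})_k$ is known, and
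eq.~(\ref{J}) gives the $\rho_{ab}$.

\bigskip

\noindent{\bf 4.} After FOCUS observed S--P interference~\cite{Focus},
BaBar measured the S-wave phase in bins of $s$ with the P-wave parameters
fixed~\cite{Babar}. That paper notes that the S and P waves cannot be
measured in an absolute way, so that the quoted S-wave phase depends on the
description of the P wave. BESIII has recently observed a D wave at the
level of $10^{-3}$ of the rate, and has extracted the S-wave phase using
resonance forms for the P and D waves~\cite{Bes1,Bes2}. On the theoretical
side, ref.~\cite{Faller} expresses the relative phases of the analogous
$B_{\ell4}$ amplitudes as ratios of angular coefficients, and
ref.~\cite{Cui} treats $D_{\ell4}$ with the lepton mass included. Both
restrict the angular analysis to S and P waves.

The obstacle to going further is that the $\rho_{ab}$ do not change under
\begin{equation}\label{amb}
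(L,G,H)\to e^{i\varphi(s,q^2,z)}\,(L,G,H).
\end{equation}
A phase that depends on $z$ mixes the partial waves. This is the continuum
ambiguity~\cite{Svarc}. Truncation generically forces $\varphi$ to be
independent of $z$, and then leaves phase differences as observables. In
pion photoproduction, Grushin and collaborators fixed the overall phase by
interference with real high partial waves, which they took from the Born
terms (see ref.~\cite{Workman}). We borrow from them the idea of a real
reference wave. What is new here, to our knowledge, is that the reference
wave need not be known: eq.~(\ref{watson}) allows it to be isolated from the
data.

\bigskip

\noindent{\bf 5.} We now come to the main result. Fix $s$ and $q^2$ and
define
\[
V(z)=\im\rho_{GH}(z).
\]
Up to known factors, $V$ is the coefficient of $\sin^2\theta\sin2\chi$ in
$I$. It is the term that vanishes in the S- and P-wave approximation of
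ref.~\cite{AS}. Orthogonality and eq.~(\ref{watson}) give, for arbitrary
phase shifts,
\begin{equation}\label{sumrule}
\langle V\rangle=\sum_{l\geq1}\langle P_l'^{\,2}\rangle\,\im(G_lH_l^*)=0 .
\end{equation}
Thus $V$ has at least one zero in $(-1,1)$. Choose any such zero $z_0$ and
form the measurable quantities
\begin{equation}\label{N}
c=\frac{\rho_{HG}(z_0)}{\rho_{GG}(z_0)},\qquad
N_a(z)=\rho_{aH}(z)-c\,\rho_{aG}(z),\qquad a=L,G,H.
\end{equation}
The number $c$ is real because $V(z_0)=0$.

\medskip
\noindent{\it Result I. Suppose that $\delta_l=0$ for $l\geq2$ and that $V$
does not vanish identically. Then $c$ is well defined, and}
\begin{equation}\label{main}
\delta_1=\arg\int_{-1}^1dz\,(1-z^2)\,\frac{N_G(z)}{V(z)},\qquad
\delta_0=\arg\int_{-1}^1dz\,\frac{N_L(z)}{V(z)},
\end{equation}
{\it the second formula requiring $L_0\neq0$. Moreover, the distribution
fixes $L$, $G$ and $H$ up to one common sign.}
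\medskip

No restriction is placed on the number or the size of the partial waves of
the form factors. The hypothesis concerns only the scattering phases, and is
the one made in refs.~\cite{CKS,Kang}.

For the proof, note that $G_1$ and $H_1$ have the same phase, so that
$c_*=H_1/G_1$ is real. Consider
\begin{equation}\label{W}
W=H-c_*G .
\end{equation}
This combination has no P wave by construction, and no S wave because $G$
and $H$ have none. All its remaining waves are real, so $W$ is a real
function. It is the reference wave. Similarly, only the P wave contributes
to $\im G$, which is therefore a constant, $\beta=\im G_1$. It follows that
\begin{equation}
V=\im\big[G\,(W+c_*G)^*\big]=\beta\,W .
\end{equation}
Since $V\not\equiv0$ we have $\beta\neq0$. Hence $G$ vanishes nowhere on
$[-1,1]$, and $W(z_0)=0$. This gives $c=H(z_0)/G(z_0)=c_*$, and therefore
$N_a=aW^*=aV/\beta$. We arrive at
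\begin{equation}\label{recon}
a(z)=\beta\,\frac{N_a(z)}{V(z)},\qquad a=L,G,H .
\end{equation}
The zeros of $V$ are finite in number, and eq.~(\ref{recon}) shows that the
ratio is regular at each of them. Projecting $G$ onto its P wave and $L$
onto its S wave yields eq.~(\ref{main}), as $\beta$ is real. Finally,
$\beta^2=\rho_{GG}V^2/|N_G|^2$ is measured, so only the sign of $\beta$
remains free. This completes the proof.

The ambiguity~(\ref{amb}) is thus removed, including its constant part. Some
condition such as $V\not\equiv0$ is necessary: with S and P waves alone, a
common shift of $\delta_0$ and $\delta_1$ is unobservable. The condition is
a natural one. Suppose that, as in the dispersive treatment of $B_{\ell4}$
decay~\cite{Kang}, the higher waves come from a crossed-channel pole, here
the $D^*$. Then $G$ and $H$ are constants plus $\alpha_G/(z_p-z)$ and
$\alpha_H/(z_p-z)$, with real residues and real $|z_p|>1$, and
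\begin{equation}\label{pole}
W=\frac{\alpha_H-c_*\alpha_G}{z_p-z}+{\rm const}.
\end{equation}
In this case $V\not\equiv0$ unless $\sin\delta_1=0$ or the ratio of the
residues happens to equal $H_1/G_1$.

\bigskip

\noindent{\bf 6.} The phases $\delta_l$ with $l\geq2$ are small at low
energy, but they are not zero. We now bound their effect. With $c_*$ and $W$
as in eq.~(\ref{W}), write
\[
W=\sum_{l\geq2}a_le^{i\delta_l}P_l',\qquad W_0=\sum_{l\geq2}a_lP_l',
\]
where the $a_l$ are real and $|\delta_l|\leq\pi/2$. Assume that $W_0'$ and
$\im G$ have no zero on $[-1,1]$. This is so for a pure D wave and for the
pole~(\ref{pole}), provided that $W_0\not\equiv0$, $\sin\delta_1\neq0$ and
the higher phases are small enough. With extrema taken over $[-1,1]$, set
\begin{equation}
\kappa=\min|W_0'|,\qquad
\varepsilon=\frac1\kappa\sum_{l\geq2}|a_l\delta_l|\,P_l''(1),\qquad
\xi=\frac{\max|G'|}{\min|\im G|}.
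\end{equation}
It is convenient to normalize the integrands of eq.~(\ref{main})
differently. Using the measured quantities~(\ref{N}), define
\begin{equation}
\Phi_a={\rm sgn}(z-z_0)\,\frac{N_a}{\sqrt{N_H-cN_G}},\qquad
\hat\delta_1=\arg\langle\Phi_G\rangle,\qquad
\hat\delta_0=\arg\int_{-1}^1\Phi_L\,dz .
\end{equation}

\noindent{\it Result II. Suppose that $(1+\xi)\varepsilon<1$, and let
$\psi_0=\arcsin[(1+\xi)\varepsilon]$. Then}
\begin{equation}\label{bound}
|\sin(\hat\delta_1-\delta_1)|\leq
\psi_0\,\frac{\langle|G|\rangle}{|\langle G\rangle|},\qquad
|\sin(\hat\delta_0-\delta_0)|\leq
\psi_0\,\frac{\int|L|\,dz}{|\int L\,dz|},
\end{equation}
{\it each inequality holding whenever its right-hand side is less than one.}
\medskip

On $[-1,1]$ one has $|P_l'|\leq P_l'(1)=l(l+1)/2$ and
$|P_l''|\leq P_l''(1)=(l-1)l(l+1)(l+2)/8$. For $l\geq2$ the second bound is
at least as large as the first. Therefore
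\[
|W'-W_0'|\leq\kappa\varepsilon,\qquad |\im W|\leq\kappa\varepsilon .
\]
The measured reference wave is $\hat W=H-cG=W-(c-c_*)G$. It vanishes at
$z_0$ by the definition of $c$. The imaginary part of this equation gives
$c-c_*=\im W(z_0)/\im G(z_0)$, so that
$|(c-c_*)G'|\leq\kappa\varepsilon\xi$ and
\[
|\hat W'-W_0'|\leq\kappa(1+\xi)\varepsilon .
\]
Now $\hat W(z)/(z-z_0)$ is the mean of $\hat W'$ between $z_0$ and $z$. The
corresponding mean of $W_0'$ is real, has a fixed sign $\sigma$, and has
modulus at least $\kappa$. Consequently
\[
\hat W=\sigma\,{\rm sgn}(z-z_0)\,|\hat W|\,e^{i\psi(z)},\qquad
|\psi(z)|\leq\psi_0 .
\]
Since $N_a=a\hat W^*$ and $N_H-cN_G=|\hat W|^2$, we obtain
$\Phi_a=\sigma\,a\,e^{-i\psi}$, and hence
$|\sigma\Phi_a-a|\leq\psi_0|a|$. We integrate this with the appropriate
weight, and use the fact that $|A'-A|<|A|$ implies
$|\sin(\arg A'-\arg A)|\leq|A'-A|/|A|$. This proves eq.~(\ref{bound}).

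The parameter $\varepsilon$ does not change when $W$ is rescaled, so the
bound does not deteriorate when the reference wave is weak. The linear
dependence on the higher phases cannot be improved. For a pure D wave
$\varepsilon=|\delta_2|$, and the choice $z_0=0$ gives exactly
$\hat\delta_0=\delta_0-\delta_2$ and $\hat\delta_1=\delta_1-\delta_2$.

\bigskip

\noindent{\bf 7.} The approximation on the higher phases can be avoided
altogether by using the $q^2$ dependence near zero recoil,
$q^2=(m_1-\sqrt s)^2$. The ordering of partial waves in powers of the recoil
momentum is known from refs.~\cite{HZ,Das}. We combine it with
eq.~(\ref{watson}).

At fixed $s$, the invariants $(p_1-p_2)^2$ and $(p_1-p_3)^2$ are linear in
$q^2$ and $y=Xz$, and $X^2$ has a simple zero at the endpoint. We make the
standard assumption that $f$, $g$ and $h$ are analytic in the invariants
there. They then have convergent expansions of the form
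\begin{equation}\label{taylor}
g=\sum_{j,n\geq0}g_{jn}\,X^{2j}y^n ,
\end{equation}
and we assume $g_{00}\neq0$. By paragraph 3 and eq.~(\ref{LGH}), the
functions $|g|^2$, $h/g$ and $f/g$ are measured in the region $|y|<X$. This
is an open set of the $(X^2,y)$ plane with the origin on its boundary, so
their Taylor coefficients at the origin are observables. We need only those
with $j=0$:
\begin{equation}
\Big|\frac g{g_{00}}\Big|^2_{X^2=0}=\sum_nM_ny^n,\qquad
\frac hg\Big|_{X^2=0}=\sum_nt_ny^n,\qquad
U=\frac{f_{00}}{g_{00}}+\frac\Delta s .
\end{equation}
Starting from $b_0=1$, define for $n\geq1$
\begin{equation}\label{rec}
w_n=\sum_{k=1}^nt_k\,b_{n-k},\qquad
b_n=\frac{w_n}{2\re w_n}\Big(M_n-\sum_{k=1}^{n-1}b_kb_{n-k}^*\Big).
\end{equation}

\noindent{\it Result III. Let the phase shifts be arbitrary. If
$\re w_k\neq0$ for $1\leq k\leq n$, then}
\begin{equation}\label{diffs}
\delta_{n+1}-\delta_1=\arg w_n .
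\end{equation}
{\it If $\re t_1\neq0$, then}
\begin{equation}\label{exactPT}
\delta_0-\delta_1=\arg\Big[\,U+\frac{p\,(m_1-\sqrt s)}{3}\,
\frac{M_1t_1}{\re t_1}\Big],
\end{equation}
{\it provided the bracket is not zero. If $\re w_n\neq0$ for all $n$, the
origin of the phases is fixed by}
\begin{equation}\label{abs}
e^{-2i\delta_1}=\lim_{n\to\infty}\,w_n/w_n^* .
\end{equation}

For the proof, observe that $z^k$ is orthogonal to $P_{n+1}'$ for $k<n$, but
not for $k=n$. By eq.~(\ref{taylor}), the wave $l=n+1$ of $g$ is therefore a
non-zero real constant times $g_{0n}X^n$, plus terms of higher order in $X$.
Its phase is $\delta_{n+1}$ for every $X>0$. Dividing by $X^n$ and letting
$X\to0$ gives $g_{0n}\in e^{i\delta_{n+1}}\mathbb R$, and the same holds for
$h_{0n}$. Thus
\[
B_n=g_{0n}/g_{00},\qquad C_n=h_{0n}/g_{00}
\]
both lie on the line $e^{i(\delta_{n+1}-\delta_1)}\mathbb R$. In particular
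$t_0=C_0$ is real.

We show by induction that $b_n=B_n$, which is true for $n=0$. Comparing
coefficients in $h=(h/g)\,g$ gives $C_n=\sum_{k=0}^nt_kB_{n-k}$. If
$b_k=B_k$ for all $k<n$, it follows that
\[
w_n=C_n-t_0B_n .
\]
So $w_n$ lies on the same line as $B_n$ and $C_n$, which is
eq.~(\ref{diffs}). Since $w_n\neq0$, the coefficient $B_n$ is a real
multiple of $w_n$. The expansion of $|g|^2$ gives
$2\re B_n=M_n-\sum_{k=1}^{n-1}B_kB_{n-k}^*$. This fixes the multiple when
$\re w_n\neq0$, and shows that $B_n=b_n$.

For the S wave, insert the expansions into eq.~(\ref{LGH}) and use
$P\cdot q=\sqrt s\,(m_1-\sqrt s)+O(X^2)$. The term $zg_{00}$ integrates to
zero, leaving
\[
\sqrt{q^2}\,L_0=Xg_{00}\Big[\,U+\frac{2p}3\,(m_1-\sqrt s)\,B_1\Big]+O(X^2).
\]
The left-hand side has phase $\delta_0$, the factor $g_{00}$ has phase
$\delta_1$, and $B_1=M_1t_1/(2\re t_1)$. The limit $X\to0$ gives
eq.~(\ref{exactPT}). Lastly, the $\pi K$ cross section is finite, so
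$\sum_l(2l+1)\sin^2\delta_l$ converges and $e^{2i\delta_l}\to1$.
Eq.~(\ref{abs}) then follows from eq.~(\ref{diffs}).

Eq.~(\ref{exactPT}) is a counterpart of the Pais--Treiman formula that is
exact in the presence of all partial waves. Its second term is the D-wave
contribution, expressed through observables. This term survives at the
endpoint, because the S and D waves vanish there at the same rate. In the
pole model of paragraph 5, the parts of $g$ and $h$ that depend on $y$ at
$X^2=0$ are $\alpha_g/(y_p-y)$ and $\alpha_h/(y_p-y)$, and
$w_n=(\alpha_h-t_0\alpha_g)/(g_{00}\,y_p^{\,n+1})$. All the conditions on the
$w_n$ then reduce to $\alpha_h\neq t_0\alpha_g$ and $\cos\delta_1\neq0$.
Results I and III are complementary in this respect, since Result I applies
at the $K^*$ peak, where $\cos\delta_1=0$.

\bigskip

\noindent{\bf 8.} Following Berends, Donnachie and Oades~\cite{BDO},
ref.~\cite{AS} also suggested a search for T-violation that assumes the
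absence of higher waves. For a relative weak phase $\omega$ between the
vector and axial currents, this assumption is unnecessary. Such a phase
replaces $H$ by $e^{i\omega}H$. Eq.~(\ref{rate}) and the reconstruction of
the $\rho_{ab}$ are unaffected, and the orthogonality used in
eq.~(\ref{sumrule}) gives
\begin{equation}
\langle\rho_{HG}\rangle
=e^{i\omega}\sum_{l\geq1}\langle P_l'^{\,2}\rangle H_lG_l^*
\in e^{i\omega}\,\mathbb R .
\end{equation}
Whenever this average is not zero it determines $\omega$ modulo $\pi$. One
can then divide the phase out of the $\rho_{ab}$, up to an irrelevant sign of
$H$, and apply Results I--III as they stand. The weak phase and the strong
phases are therefore separately measurable.

The derivations use only that each partial wave carries a single phase
shift. They apply equally to $K^+\to\pi^+\pi^-\ell^+\nu$, with $\Delta=0$,
when the even waves have $I=0$ and the odd waves have $I=1$.

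\bigskip

\noindent{\bf 9.} To summarize, under the stated non-degeneracy conditions
the $D_{\ell4}$ distribution determines the individual $I=1/2$ $\pi K$ phase
shifts, with no truncation of the partial wave series and no resonance
parametrization of the P wave. In particular, a fit with free $\delta_0$,
$\delta_1$ and any number of real higher waves has a unique solution in the
limit of large statistics, provided $V\not\equiv0$. Its bias from rescattering in the higher waves
should be judged against eq.~(\ref{bound}), which is proved for the explicit
estimators of paragraph 6.

These are statements about the exact distribution in the elastic region.
Radiative and isospin-breaking corrections are not included, and we have not
analyzed data or carried out a feasibility study. The absolute phases enter
through a term linear in $W$. Given the small D-wave fractions reported in
refs.~\cite{Bes1,Bes2}, measuring them will probably need larger samples
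than exist at present, and the high orders of the recursion~(\ref{rec})
settle a question of principle only. The first experimental step would be to
establish a non-zero $\sin^2\theta\sin2\chi$ term that changes sign as a
function of $\cos\theta^*$.

\end{document}
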